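\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\title{An exact LYM inequality for Erd\H{o}s sums in the integers and in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\f(A)=\sum_{a\in A}\frac{1}{a\log a}$, and let $\I_k$ be the set of integers with $k$ prime factors. The conjectures of Erd\H{o}s and of Banks and Martin compare $\f(A)$, for a primitive set $A$, with a single sum $\f(\I_k)$. We compare it with all the levels at once, proving the sharp inequality $\sum_{k\ge k_0}\f(A\cap\I_k)/\f(\I_k)\le 1$ for an absolute constant $k_0$. The same inequality holds in $\F_q[x]$ for every $q$, and with $k_0=1$ when $q$ is large. We also find the supremum of the Erd\H{o}s sum for every function field whose genus is at most a small multiple of $q$. For genus $o(q)$, the Erd\H{o}s conjecture changes from true to false as the number of rational places passes $(1.955\ldots)q$, and the Banks-Martin conjecture does so at $3q/2$.
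\end{abstract}

\maketitle

\section{Introduction}
A set of integers greater than $1$ is called primitive if it is an antichain under divisibility. Erd\H{o}s \cite{erdos} showed in 1935 that
\[\f(A)\ =\ \sum_{a\in A}\frac1{a\log a}\]
is bounded over such sets. Writing $\I_k$ for the set of integers with $k$ prime factors, counted with multiplicity, we can state the two conjectures that have guided work on this sum.

\begin{conjecture}[Erd\H{o}s]\label{conj.E}
Every primitive set $A$ satisfies $\f(A)\le\f(\I_1)$.
\end{conjecture}

\begin{conjecture}[Banks, Martin \cite{bm}]\label{conj.BM}
The sums $\f(\I_k)$ decrease strictly with $k$, and $\f(A)\le \f(\I_k)$ for every primitive set $A\subset\bigcup_{j\ge k}\I_j$.
\end{conjecture}

\noindent Lichtman proved the first conjecture \cite{lichtmanE} and disproved the second \cite{lichtmanBM}. Gorodetsky, Lichtman, and Wong \cite{glw} showed that $1-\f(\I_k)$ has order $k^22^{-k}$ for large $k$, and Padhi \cite{padhi} showed that $\f(\I_k)$ increases for $k\ge6$. This year Alexeev et al.\ \cite{chains} used Markov chains with von Mangoldt weights to prove the Banks-Martin bound for odd integers, as well as the bound $\f(A)\le1+O(1/\log x)$ for primitive $A\subset[x,\infty)$.

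G\'omez-Colunga, Kavaler, McNew, and Zhu \cite{gkmz} took up these questions in $\F_q[x]$, where the weight of a monic polynomial $a$ is $1/(q^{\deg a}\deg a)$. They bounded $\f(A)$ by an absolute constant, and conjectured that the irreducibles are optimal for every $q$. They also found that $\f(\I_k)$ is not monotone for $q\le4$, and conjectured that it decreases for $q\ge5$.

Each of these conjectures makes two claims: that no primitive set beats the best available level, and that a particular level is the best. The second claim is sensitive to the small primes. This paper concerns a strong form of the first,
\begin{equation}\label{eq.LYM}
\sum_{k\ge k_0}\frac{\f(A\cap\I_k)}{\f(\I_k)}\ \le\ 1\qquad\text{for every primitive set }A,
\end{equation}
which is the analogue of the Lubell-Yamamoto-Meshalkin (LYM) inequality \cite{lubell}. Every level $\I_k$ with $k\ge k_0$ gives equality. The inequality determines the supremum of $\f(A)$ over the primitive subsets of any union of these levels, even if each level is given an arbitrary extra weight.

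Exact LYM inequalities are known for product weights, by work of Harper \cite{harper} and of Hsieh and Kleitman \cite{hk} (see also \cite{yy}), but the Erd\H{o}s weight is not a product. The bounds of \cite{chains} do not give \eqref{eq.LYM} either. For that one must compare adjacent levels with exactly the factor $\f(\I_{k+1})/\f(\I_k)$, so there is no room for any loss.

In Section 2, we use a compression argument to reduce \eqref{eq.LYM} to inequalities between sifted and translated Erd\H{o}s sums. We prove these inequalities for large translations in Section 3. Sections 4 and 5 deal with small translations and lead to our main result, Theorem \ref{thm.main}: \emph{there are absolute constants $k_0$ and $q_0$ such that \eqref{eq.LYM} holds in the integers and in every $\F_q[x]$, and it holds in $\F_q[x]$ with the sum taken over all $k\ge1$ when $q\ge q_0$.} We do not compute these constants, and the finitely many levels that they exclude remain open.

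In Section 6, we turn to effective divisors on a curve of genus $g$ over $\F_q$ with $N$ rational points. If $(g+1)/q$ is below an absolute constant, then for every $k\ge1$
\[\sup\Big\{\f(A):\ A\subset\bigcup_{j\ge k}\I_j\ \text{primitive}\Big\}\ =\ \sup_{j\ge k}\f(\I_j).\]
As $(g+1)/q\to0$, Conjecture \ref{conj.E} has a sharp threshold at $N/q=1.955\ldots$, and Conjecture \ref{conj.BM} has one at $N/q=3/2$ (Theorem \ref{thm.curves}). In particular, for large $q$ the Erd\H{o}s conjecture holds for every curve with $g\le0.47\sqrt q$, while it fails for a family of curves with $g=(\sqrt q-1)/2$.

We treat all of these settings together. A \emph{system} is either the positive integers, with length $\ell(a)=\log a$ and norm $\|a\|=a$, or a free commutative monoid whose primes have positive integer degrees, with $\ell(a)=\deg a$ and $\|a\|=q^{\deg a}$. We put $\ell_0=\log 2$ in the first case and $\ell_0=1$ in the second. The number $\pi(t)$ of primes of length $t$ is finite, and all our systems satisfy Mertens' estimate
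\begin{equation}\label{eq.M}
\sum_{\ell_0<\ell(p)\le x}\frac{\ell(p)}{\|p\|}\ =\ x+O(1)\qquad(x\ge\ell_0).
\end{equation}
We write $\f(A)=\sum_{a\in A}1/(\|a\|\ell(a))$, and we never count $\{1\}$ as a primitive set.

\section{Shadows and Shifted Sets}
Let $\mu_k(A)=\f(A\cap\I_k)/\f(\I_k)$. For $B\subset\I_{k+1}$, let $\partial B$ be the set of elements of $\I_k$ that divide some element of $B$. We say that level $k$ is \emph{matched} if
\[\mu_{k+1}(B)\ \le\ \mu_k(\partial B)\qquad\text{for all }B\subset\I_{k+1}.\]
By Strassen's theorem \cite{strassen}, this says that random elements with laws $\mu_k$ and $\mu_{k+1}$ can be coupled so that the first always divides the second.

\begin{lemma}\label{lem.LYM}
If every level $k\ge k_0$ is matched, then \eqref{eq.LYM} holds.
\end{lemma}
\begin{proof}
We may assume that $A$ is finite. Let $D_k$ be the set of elements of $\I_k$ that divide some element of $A$. Since $A$ is primitive, $D_k$ is the disjoint union of $A\cap\I_k$ and $\partial D_{k+1}$. Hence $\mu_k(A)\le\mu_k(D_k)-\mu_{k+1}(D_{k+1})$, and we sum over $k\ge k_0$.
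\end{proof}

For $C\subset\I_k$, let $C^+$ be the set of $n\in\I_{k+1}$ with $\partial\{n\}\subset C$. Call $C$ \emph{shifted} if $mp\in C$ implies $mp'\in C$ whenever $p,p'$ are primes with $\ell(p')\ge\ell(p)$. Exchanging one prime for another is a familiar device in extremal number theory, used for instance by Ahlswede and Khachatrian \cite{ak}. Here we push toward larger primes, and we use the optimality of a set to control the change in its weight.

\begin{proposition}\label{prop.shift}
For $k\ge1$ and $\theta>0$, the maximum of $\f(C^+)-\theta\f(C)$ over $C\subset\I_k$ is attained by a shifted set.
\end{proposition}
\begin{proof}
Both $\f(C)$ and $\f(C^+)$ are continuous on the compact space $\{0,1\}^{\I_k}$. We can therefore choose a maximizer $C$ for which $\f(C)$ is as large as possible. Given $p,p'$ with $\ell(p')\ge\ell(p)$, put
\[D=\{m\in\I_{k-1}: mp\in C,\ mp'\notin C\},\qquad E=\{n\in\I_k: np\in C^+,\ n\text{ has a divisor in }D\}.\]
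We must show that $D$ is empty. The function $\xi(a)=\ell(ap)/\ell(ap')$ is nondecreasing in $\ell(a)$. Let $D_s$ and $E_s$ be the parts of $D$ and $E$ on which $\xi>s$. If we delete $pD_s$ from $C$, then every element lost from $C^+$ lies in $pE_s$. As $C$ is a maximizer, this forces $\f(pE_s)\ge\theta\f(pD_s)$. Integrating over $s>0$ and multiplying by $\|p\|/\|p'\|$ gives
\[\f(p'E)\ \ge\ \theta\f(p'D).\]

Now let $C_1=C\cup p'D$ and $n\in E$. The divisors of $np'$ in $\I_k$ are $n$ and the elements $(n/r)p'$ for primes $r\mid n$. Because $np\in C^+$, we have $n\in C$ and $(n/r)p\in C$, so all of these divisors lie in $C_1$. Thus $np'\in C_1^+$. On the other hand $np'\notin C^+$, since $n$ has a divisor in $D$. So $C_1$ is also a maximizer, and the choice of $C$ gives $D=\emptyset$.
\end{proof}

To handle shifted sets, we reveal the prime factors of a random element from shortest to longest. For a set of primes $S$ and $h\ge0$, define
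\[F_j(S,h)\ =\sum_{\substack{a\in\I_j\\ p\mid a\,\Rightarrow\, p\in S}}\frac1{\|a\|(\ell(a)+h)},\qquad r_j(S,h)\ =\ \frac{F_{j+1}(S,h)}{F_j(S,h)},\]
with $F_0=1/h$ and $F_{-1}=0$. When $S$ consists of all primes of length greater than $t$, we write $t$ in place of $S$. Thus $\f(\I_j)=F_j(0,0)$.

A \emph{prefix} is a sequence $y=(y_1\le\dots\le y_i)$ of lengths of primes, possibly empty. Whenever a prefix is under discussion, $h$ denotes its sum, $t$ its last entry ($t=\ell_0$ if $i=0$), and $m$ the number of its entries equal to $t$. Let $G_j(y)$ be the Erd\H{o}s sum of those elements of $\I_{i+j}$ whose $i$ shortest prime factors have lengths $y$, and put $R_j(y)=G_{j+1}(y)/G_j(y)$. Sorting by the number of further factors of length $t$ gives
\begin{equation}\label{eq.G}
G_j(y)\ =\ C_y\sum_{a=0}^j\nu_t(m+a)F_{j-a}(t,h+at),\qquad \nu_t(n)=\binom{\pi(t)+n-1}{n}\|p\|^{-n},
\end{equation}
where $p$ is any prime of length $t$ and $C_y>0$ does not depend on $j$.

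\begin{proposition}\label{prop.crit}
Level $k$ is matched if, for every prefix $y$ with $i<k$ entries and for $j=k-i$,
\begin{equation}\label{eq.crit}
r_j(s,h)\ \le\ R_j(y)\qquad\text{for all }s\ge t.
\end{equation}
\end{proposition}
\begin{proof}
Since $B\subset(\partial B)^+$, it suffices to prove $\mu_{k+1}(C^+)\le\mu_k(C)$ for all $C$. By Proposition \ref{prop.shift} with $\theta=r_k(0,0)$, we may assume that $C$ is shifted. Membership in $C$ is then an increasing property of the ordered sequence of lengths of the prime factors. Let $X=(X_1\le\dots\le X_k)$ be this sequence under $\mu_k$, and let $Y$ be the sequence of the $k$ shortest lengths under $\mu_{k+1}$. Removing a longest prime factor maps $C^+$ into $C$, so it is enough to couple $X$ and $Y$ with $Y\le X$ coordinatewise.

We build the coupling one coordinate at a time. This is possible provided that, for all prefixes $y\le x$ with $i<k$ entries and all $s$,
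\[\Pr(Y_{i+1}>s\mid Y_{\le i}=y)\ \le\ \Pr(X_{i+1}>s\mid X_{\le i}=y)\ \le\ \Pr(X_{i+1}>s\mid X_{\le i}=x).\]
The first two probabilities equal $1$ if $s<t$. For $s\ge t$, they are $C_y\nu_t(m)$ times $F_{j+1}(s,h)/G_{j+1}(y)$ and $F_j(s,h)/G_j(y)$ respectively, so the first inequality is \eqref{eq.crit}.

For the second, note that the law of $X$ on nondecreasing sequences is proportional to
\[w(x)\ =\ \frac1{x_1+\dots+x_k}\prod_\tau\nu_\tau\big(\#\{n:x_n\le\tau\}-\#\{n:x_n<\tau\}\big),\]
where $\tau$ runs over the lengths of primes. The function $1/z$ is log-convex and each $\nu_\tau$ is log-concave. The coordinatewise maximum and minimum of two sequences correspond to the minimum and maximum of their counting functions. It follows that $w(x\vee x')w(x\wedge x')\ge w(x)w(x')$. This inequality passes to marginals \cite[Proposition 3.2]{kr}, and so to the law of $(X_1,\dots,X_{i+1})$. The conditional laws of $X_{i+1}$ given $y$ and given $x$ therefore have a monotone likelihood ratio, which gives the second inequality.
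\end{proof}

\section{Bounds for Translated Erd\H{o}s Sums}
We now prove \eqref{eq.crit} whenever $h$ exceeds a constant, however large $t$ and $j$ may be. Fix $t\ge\ell_0$ and $j\ge1$. In this section $p$ runs over the primes of length greater than $t$. The large constant $K$ and all implied constants depend only on the constant in \eqref{eq.M}. For $u>0$ put
\[x_p=\frac{e^{-\ell(p)u}}{\|p\|},\qquad P=\sum_px_p,\qquad Q_n=\sum_p\ell(p)x_p^n,\qquad\prod_p\frac1{1-zx_p}=\sum_{j\ge0}H_jz^j.\]
Then $F_j(t,h)=\int_0^\infty e^{-hu}H_j\,du$. Logarithmic differentiation in $z$ and in $u$ gives
\begin{equation}\label{eq.newton}
jH_j=\sum_{n=1}^j\Big(\sum_px_p^n\Big)H_{j-n},\qquad -H_j'=\sum_{n=1}^jQ_nH_{j-n}.
\end{equation}
We also write $\rho_j=H_{j+1}/H_j$ and $\psi=e^{-tu}/Q_1$.

\begin{lemma}\label{lem.facts}
The following estimates hold.
\begin{enumerate}
\item[(a)] The function $\rho_j$ is nonincreasing in $u$, and $(j+1)\rho_j\ge P$. Wherever $\rho_j\ge\frac35$, we have $(j+1)\rho_j\le P+K$ and $-H_j'/H_j\le\frac53Q_1+K$.
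\item[(b)] For $u\le1/t$ we have $|P+\log(tu)|\le K$.
\item[(c)] For small $u$ we have $\psi=u+O(u^2)$ and $\psi'=1+O(u)$. For all $u$,
\[\psi'>0,\qquad\psi''\le K\psi',\qquad\psi\le ue^{Ku},\qquad\psi'e^{tu}Q_2\le K.\]
\item[(d)] For $h\ge K$ we have $r_j(t,h)\ge0.65$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As a convolution of geometric sequences, $H_j$ is log-concave in $j$. Hence $H_{j-n}/H_j$ is nondecreasing in $j$, and by \eqref{eq.newton} so is $-H_j'/H_j$. This says that $\rho_j'\le0$. Log-concavity also gives $H_{j-n}\le(5/3)^nH_j$ wherever $\rho_j\ge3/5$. The three bounds now follow from \eqref{eq.newton}, because $x_p\le1/2$ and $\sum_p\ell(p)x_p^2\ll1$.

(b) This follows from \eqref{eq.M} by partial summation.

(c) The function $M=1/\psi$ is the Laplace transform of a positive measure with distribution function $x+O(1)$. Thus $(-1)^nM^{(n)}=n!\,u^{-n-1}(1+O(u))$ for $n\le2$. On a fixed interval $(0,u_0]$ this gives the two expansions and $\psi''=(2M'^2-MM'')/M^3=O(1)$. By Cauchy-Schwarz, $MM''\ge M'^2$, that is, $\psi''\le\psi'^2/\psi$. So $\psi'/\psi$ is decreasing, and hence bounded for $u\ge u_0$. This proves $\psi''\le K\psi'$, which integrates to $\psi\le ue^{Ku}$. The last bound is clear for $u\le u_0$, and for $u\ge u_0$ we use $\psi'e^{tu}Q_2=(\psi'/\psi)(Q_2/Q_1)$.

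(d) Let $a$ be counted by $F_j(t,h)$, and put $L=\ell(a)+h$. The products $ap$ with $\ell(p)>L$ are distinct as $a$ and $p$ vary. By \eqref{eq.M}, their total weight for fixed $a$, divided by the weight of $a$, is
\[\sum_{\ell(p)>L}\frac{L}{\|p\|(L+\ell(p))}\ =\ \log2+O(1/h).\qedhere\]
\end{proof}

Let $\E_j$ denote the mean with respect to the probability density $w_j=e^{-hu}H_j/F_j(t,h)$. The quotient $w_{j+1}/w_j=\rho_j/r_j(t,h)$ is nonincreasing, so the mean of an increasing function drops when we pass from $j$ to $j+1$. We need a lower bound for this drop that is uniform in $j$.

\begin{lemma}\label{lem.drop}
Let $\e$ be a sufficiently small constant, $v=\e/(h+t)$, and $\varphi(u)=\min(u,v)$. For $h\ge2K$,
\[\E_j\psi\ \ll\ \E_j\varphi\ \ll\ (\log h)\,(\E_j\varphi-\E_{j+1}\varphi).\]
\end{lemma}
\begin{proof}
Since $e^{(h+t)u}w_j$ is decreasing, Lemma \ref{lem.facts}(c) gives
\begin{equation}\label{eq.right}
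\int_v^\infty(\psi+\varphi)w_j\,du\ \ll\ v^2w_j(v)\ \ll\ \int_{v/2}^v\varphi w_j\,du.
\end{equation}
As $\psi\ll\varphi$ on $(0,v]$, this proves the first inequality.

Note that $\rho_j\to\infty$ as $u\to0$, and let $u_1$ be the largest $u\le v$ with $\rho_j(u)\ge3/5$. On $(0,u_1]$, parts (a) and (c) of Lemma \ref{lem.facts} give $-uw_j'/w_j\le\frac53+O(\e)\le\frac95$. So $u^{9/5}w_j$ is nondecreasing there, and
\begin{equation}\label{eq.left}
\int_0^{u_1}\varphi w_j\,du\ \le\ 5u_1^2w_j(u_1)\ \ll\ \int_{u_1/2}^{u_1}\varphi w_j\,du.
\end{equation}

Suppose first that $u_1<v$. Then $\frac35(j+1)\ge P(u_1)\ge\log(1/\e)-K$, so $j$ is large and
\[\rho_j(u_1/4)\ \le\ \frac{P(u_1)+O(1)}{j+1}\ \le\ 0.62.\]
By Lemma \ref{lem.facts}(d), there is some $u_2<u_1/4$ with $\rho_j(u_2)=r_j(t,h)$. We have
\[\E_j\varphi-\E_{j+1}\varphi\ =\ \E_j\Big[\big(\varphi-\varphi(u_2)\big)\Big(1-\frac{\rho_j}{r_j(t,h)}\Big)\Big].\]
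The integrand is nonnegative everywhere and is $\gg\varphi$ for $u\ge u_1/2$. By \eqref{eq.left}, its mean is $\gg\E_j\varphi$.

Now suppose that $u_1=v$, so that $\E_j\varphi\ll v^2w_j(v)$ by \eqref{eq.right} and \eqref{eq.left}. This time we use
\[\E_j\varphi-\E_{j+1}\varphi\ =\ \iint_{u'<u}\big(\varphi(u)-\varphi(u')\big)\Big(1-\frac{\rho_j(u)}{\rho_j(u')}\Big)w_j(u)w_{j+1}(u')\,du\,du',\]
whose integrand is again nonnegative. By Lemma \ref{lem.facts}(b), there is a constant $\alpha\in(0,1/4]$ with $P(\alpha v)\ge P(v/2)+K+1$. For $v/2\le u\le v$ and $u'\le\alpha v$,
\[1-\frac{\rho_j(u)}{\rho_j(u')}\ \ge\ 1-\frac{P(v/2)+K}{P(\alpha v)}\ \ge\ \frac1{P(\alpha v)}\ \gg\ \frac1{\log h}.\]
Moreover $\int_0^{\alpha v}w_{j+1}\ge1-e^{-\alpha\e}$, because $e^{(h+t)u}w_{j+1}$ is decreasing. This region therefore contributes $\gg v^2w_j(v)/\log h$.
\end{proof}

The integration by parts in the next proof is an analytic form of the von Mangoldt weighting in \cite{chains}. Lemma \ref{lem.drop} lets us absorb the error caused by repeated prime factors.

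\begin{proposition}\label{prop.h}
There is a constant $h_0$, depending only on the constant in \eqref{eq.M}, such that for $h\ge h_0$, $j\ge1$, and $s\ge t\ge\ell_0$,
\begin{align}
r_j(t,h)\ &\le\ r_{j-1}(t,h+t),\label{eq.A}\\
r_j(s,h)\ &\le\ r_j(t,h).\label{eq.B}
\end{align}
Consequently \eqref{eq.crit} holds for all $j\ge1$ and all prefixes with $h\ge h_0$.
\end{proposition}
\begin{proof}
Put $T_j=F_{j-1}(t,h+t)/F_j(t,h)$, so that \eqref{eq.A} reads $T_j\le T_{j+1}$. By \eqref{eq.newton}, $-H_j'=Q_1H_{j-1}+D_j$, where $D_j=\sum_{n\ge2}Q_nH_{j-n}$. We multiply by $\psi e^{-hu}$ and integrate by parts. The boundary terms vanish, since $H_j\le P^j$ and $\psi\le ue^{Ku}$. This gives
\[T_j\ =\ \E_j[\psi'-h\psi]-e_j,\qquad e_j\ =\ \frac1{F_j(t,h)}\int_0^\infty\psi e^{-hu}D_j\,du.\]
Since $Q_{n+1}\le Q_n/2$ and $H_{j-1}\le-H_j'/Q_1$, we have $D_{j+1}\le\frac12D_j-\psi e^{tu}Q_2H_j'$. We use $r_j(t,h)\ge1/2$ and integrate by parts again. As $e^{(t-h)u}Q_2$ is decreasing, we obtain
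\[e_{j+1}-e_j\ \le\ \frac2{F_j(t,h)}\int_0^\infty\big(\psi^2e^{(t-h)u}Q_2\big)'H_j\,du\ \le\ 4\,\E_j[\psi\psi'e^{tu}Q_2]\ \le\ 4K\,\E_j\psi.\]
By Lemma \ref{lem.facts}(c), both $K\psi-\psi'$ and $\psi-\varphi/2$ are nondecreasing. Therefore
\[T_{j+1}-T_j\ \ge\ \frac{h-K}2\,(\E_j\varphi-\E_{j+1}\varphi)-4K\,\E_j\psi.\]
By Lemma \ref{lem.drop}, this is positive once $h/\log h$ is large, which proves \eqref{eq.A}.

Iterating \eqref{eq.A} gives $F_{j+1-a}(t,h+at)\ge r_j(t,h)F_{j-a}(t,h+at)$ for $0\le a\le j+1$. By \eqref{eq.G}, it follows that $R_j(y)\ge r_j(t,h)$. If $s$ is the first length of a prime after $t$, the same argument applied to $F_j(t,h)=\sum_a\nu_s(a)F_{j-a}(s,h+as)$ gives $r_j(t,h)\ge r_j(s,h)$. Now \eqref{eq.B} follows by induction, and with it \eqref{eq.crit}.
\end{proof}

\section{The LYM Inequality for Large $k$}
Only finitely many prefixes have $h<h_0$. When $k$ is large, we can treat them by finding the second term of $F_j$ as $j\to\infty$. Expansions of this kind for the integers appear in \cite{glw,padhi}. We need one that is uniform in the set of primes.

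\subsection{The slope of a sifted sum}
Order the primes by length, breaking ties arbitrarily, and let $\P_p$ consist of $p$ and all later primes. Suppose that $S=\P_p$ with $\|p\|\ge3$, and put $Z(z,u)=\prod_{r\in S}(1-ze^{-\ell(r)u}/\|r\|)^{-1}$. Define $\kappa(S)$, $\beta(S)$, and $c(S)$ by
\[uZ(1,u)=\kappa+O(u),\qquad u^2Z(2,u)=\kappa\beta\,\big(1+2cu+O(u^2)\big)\qquad(u\to0).\]
We call $\sigma(S,h)=\beta(S)\,(c(S)-h/2)$ the \emph{slope} of the sequence $F_j(S,h)$.

\begin{lemma}\label{lem.slope}
Suppose that $\log u+\sum_re^{-\ell(r)u}/\|r\|$, summed over all primes, is bounded on $(0,1]$ together with its first two derivatives. Then $\sigma(S,h)=O(1)$, and for $j\ge1$
\begin{equation}\label{eq.slope}
F_j(S,h)=\kappa(S)\big(1+\sigma(S,h)2^{-j}+O(0.4^j)\big).
\end{equation}
The implied constants depend only on these bounds, on \eqref{eq.M}, and on an upper bound for $h$.
\end{lemma}
\begin{proof}
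Let $L$ be the least length in $S$, and write $e^{-hv/L}Z(z,v/L)=v^{-z}J(z,v)$. The primes outside $S$ satisfy $\sum1/\|r\|=\log L+O(1)$ and $\sum\ell(r)/\|r\|\ll L$. So for $|z|\le5/2$ and $0\le v\le1$, the function $\log J$ and its first two $v$-derivatives are $O(1)$. For $v\ge1$ we have $Z(z,v/L)-1\ll e^{-v}$. Taylor's theorem now gives, for $|z|<1$,
\[L\sum_{j\ge1}F_j(S,h)z^j\ =\ \int_0^\infty e^{-hv/L}\big(Z(z,v/L)-1\big)\,dv\ =\ \frac{J(z,0)}{1-z}+\frac{J_v(z,0)}{2-z}+V(z),\]
where $V$ is holomorphic and $O(1)$ on $|z|\le5/2$. Moving the contour in Cauchy's formula to $|z|=5/2$ yields $LF_j=J(1,0)+2^{-j-1}J_v(2,0)+O(0.4^j)$. Finally, $J(1,0)=L\kappa\asymp1$ and $J_v(2,0)=L\kappa\beta(2c-h)$.
\end{proof}

For large $j$, it follows that $r_j(S,h)=1-\sigma(S,h)2^{-j-1}+O(0.4^j)$, so a larger slope means a smaller ratio.

The lemma applies to the integers and to $\F_q[x]$, whose zeta functions are $\zeta(1+u)$ and $(1-e^{-u})^{-1}$. These have the form $1/u+\gamma_0+O(u)$, where $\gamma_0$ is Euler's constant $\gamma$ and $1/2$ respectively. Comparing Euler products, we find
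\begin{equation}\label{eq.bc}
\beta(S)=\prod_{r\notin S}\Big(1-\frac1{\|r\|}\Big)\prod_{r\in S}\Big(1+\frac1{\|r\|(\|r\|-2)}\Big),\quad
c(S)=\gamma_0+\sum_{r\notin S}\frac{\ell(r)}{\|r\|-1}-\sum_{r\in S}\frac{\ell(r)}{(\|r\|-1)(\|r\|-2)}.
\end{equation}
Deleting $p$ from $\P_p$ multiplies $\beta$ by $(\|p\|-2)/(\|p\|-1)$ and adds $\ell(p)/(\|p\|-2)$ to $c$. Hence
\begin{equation}\label{eq.step}
\sigma(\P_p\setminus\{p\},h)-\sigma(\P_p,h)\ =\ \frac{\beta(\P_p)}{\|p\|-1}\Big(\ell(p)+\frac h2-c(\P_p)\Big).
\end{equation}

\subsection{Prefixes with a small sum}
We first suppose that the primes of length $t$ have norm at least $3$.

\begin{proposition}\label{prop.odd}
In the integers or in $\F_q[x]$, fix a prefix $y$ such that the primes of length $t$ have norm at least $3$. Then \eqref{eq.crit} holds for all sufficiently large $j$.
\end{proposition}
\begin{proof}
Suppose that $y$ is not empty. Sorting by the first $i$ prime factors writes $G_j(y)$ as a positive combination of the sums $F_j(\P_p,h)$ with $\ell(p)=t$, whose coefficients do not depend on $j$. By Lemma \ref{lem.slope}, it suffices to show that $\sigma(\P_p,h)<\inf_{s\ge t}\sigma(s,h)$ for these $p$.

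In the integers we have $h\ge\log3$. We claim that
\[\gamma+\sum_{r<p}\frac{\log r}{r-1}\ <\ \log p+\frac13\]
for every odd prime $p$. For $p\le31$ this is checked directly. For $p\ge37$ it follows from the bound $\gamma+\sum_{r\le x}\frac{\log r}{r}+\sum_r\frac{\log r}{r(r-1)}<\log x+\frac1{\log x}$, valid for $x\ge32$ \cite[(3.23)]{rs}. So \eqref{eq.step} is positive for every odd $p$, as required.

In $\F_q[x]$, formula \eqref{eq.bc} gives $c(1)<\frac32+\frac1{q-1}\le2$ if $q\ge3$, and $c(1)<\frac52-\frac13-\frac17-\frac2{35}<2$ if $q=2$. For $d\ge2$ we have $d\pi(d)\le q^d-q$, and so $c(d)-c(d-1)\le1$. Thus $c(d)<d+1$ for all $d\ge1$. If $h\ge2$, then \eqref{eq.step} is again always positive.

Next let $h=1$, so that $t=1$ and $q\ge3$. For linear $p$ we have $c(\P_p)\le c(1)-\frac1{q-2}<\frac32$, so \eqref{eq.step} is positive. As $p$ runs through the primes of degree $d\ge2$, both factors on the right of \eqref{eq.step} decrease. The second factor runs through an arithmetic progression with mean at least $d+\frac12-\frac12(c(d-1)+c(d))>0$. Chebyshev's sum inequality gives $\sigma(d,1)>\sigma(d-1,1)$, which settles this case.

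There remains the empty prefix with $q\ge3$, for which we need $\sigma(0,0)<\inf_{d\ge1}\sigma(d,0)$. Let $U_d$ be the last sum in \eqref{eq.bc} when $S$ is the set of primes of degree greater than $d$. Then $c(0)=\frac12-U_0$ and $\beta(0)\le e^{U_0}$, so $\sigma(0,0)\le\frac12$. For $q=3,4$ the linear primes alone give $U_0\ge\frac23$, so $\sigma(0,0)<0$.

For $d\ge1$, put $\eta_d=\sum_{n\le d}1/n$, and define $\Delta$ by $\sum_{\deg r\le d}\deg r/(\|r\|-1)=d+\Delta$. The prime powers $r^a$ of any given degree contribute exactly $1$ to $\sum\deg r/\|r\|^a$. So $\Delta$ is the contribution of those with $\deg r\le d<\deg r^a$, and
\[\beta(d)\ \ge\ \prod_{\deg r\le d}\Big(1-\frac1{\|r\|}\Big)\ \ge\ e^{-\eta_d-x},\qquad x=\frac{\Delta}{d+1}.\]
Our bound for $\pi$ gives $\Delta\le1/(q-1)$ and $U_d\le\sum_{n\ge2}q^{-n}$. Also $e^{-\eta_d}(d+\frac12)$ increases with $d$. Therefore
\[\sigma(d,0)\ \ge\ e^{-\eta_d}\big(d+\tfrac12\big)\,e^{-x}\big(1+x-\tfrac23U_d\big)\ \ge\ \frac3{2e}\Big(1-\frac1{8(q-1)^2}-\frac2{3q(q-1)}\Big).\]
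This is positive for $q\ge3$ and exceeds $0.52$ for $q\ge5$.
\end{proof}

A prime of norm $2$ causes the failure of the Banks-Martin conjecture in the integers, but here it works in our favor.

\begin{proposition}\label{prop.two}
In the integers or in $\F_2[x]$, fix a prefix $y$ with $t=\ell_0$. Then \eqref{eq.crit} holds for all sufficiently large $j$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.slope}, $r_j(s,h)=1+O(2^{-j})$ for large $j$, uniformly in $s\ge t$. By \eqref{eq.G}, $G_j(y)$ is bounded. So it suffices to show that $2^j(G_{j+1}(y)-G_j(y))\to\infty$. We have
\[G_{j+1}(y)-G_j(y)\ =\ C_y\sum_{a=0}^{j+1}\nu_t(m+a)\big(F_{j+1-a}(t,h+at)-F_{j-a}(t,h+at)\big).\]
Choose an integer $a_0$ so large that $h+a_0t\ge h_0$ and $\sigma(t,h+a_0t)<0$. For large $j$ we have $r_{j-a_0}(t,h+a_0t)>1$, so by \eqref{eq.A} all terms with $a>a_0$ are nonnegative. Applying \eqref{eq.slope} to the other terms gives
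\[\liminf_{j\to\infty}2^j\big(G_{j+1}(y)-G_j(y)\big)\ \ge\ C_y\kappa(t)\beta(t)\sum_{a=0}^{a_0}2^{a-1}\nu_t(m+a)\Big(\frac{h+at}2-c(t)\Big).\]
Since $\nu_t(n)\ge2^{-n}$, the right side tends to infinity with $a_0$.
\end{proof}

\begin{theorem}\label{thm.largek}
In the integers, and in $\F_q[x]$ for each fixed $q$, every sufficiently large level is matched.
\end{theorem}
\begin{proof}
We apply Proposition \ref{prop.crit}. Proposition \ref{prop.h} covers the prefixes with $h\ge h_0$. For each of the finitely many others, $j=k-i$ tends to infinity with $k$, so Proposition \ref{prop.odd} or \ref{prop.two} applies.
\end{proof}

\section{The LYM Inequality for Large $q$}
For $0<\delta\le1/3$, call a system with integer degrees \emph{$\delta$-regular} if
\[q\ge1/\delta\qquad\text{and}\qquad|n\pi(n)-q^n|\le\delta q^{n/2+1}\quad\text{for all }n\ge2.\]
There is no condition on $N=\pi(1)$. For large $q$, the system $\F_q[x]$ is $(2/q)$-regular. Estimate \eqref{eq.M} holds uniformly for regular systems, so $h_0$ is an absolute constant. Lemma \ref{lem.slope} holds uniformly as long as $N/q$ is bounded.

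\subsection{The limiting sums}
Given $\lambda>0$, put $P_t(u)=\sum_{n>t}e^{-nu}/n$ for integers $t\ge1$, and $P_0=\lambda e^{-u}+P_1$. Define
\[F_j^*(t,h)\ =\ \int_0^\infty e^{-hu}\frac{P_t(u)^j}{j!}\,du,\qquad r_j^*=\frac{F_{j+1}^*}{F_j^*},\]
and, with $\eta_t$ the harmonic sum as before,
\[\sigma^*(t,h)=e^{-\eta_t}\Big(t+\frac{1-h}2\Big)\quad(t\ge1),\qquad\sigma^*(0,h)=e^{\lambda-1}\Big(\frac{3-h}2-\lambda\Big).\]

\begin{lemma}\label{lem.limit}
Take a sequence of $\delta$-regular systems with $\delta\to0$ and $N/q\to\lambda\in(0,\infty)$. Then $F_j(t,h)/F_j^*(t,h)\to1$ for each $j$, and $\sigma(t,h)-\sigma^*(t,h)\to0$. Both limits are uniform in integers $t\ge0$ and in bounded $h$. Moreover $\kappa(0)\to e^{\lambda-1}$.
\end{lemma}
\begin{proof}
In the notation of Section 3, $P/P_t\to1$ uniformly, and $x=\max_px_p$ satisfies $x/P\le1/\pi(t+1)\to0$. From \eqref{eq.newton} we get $PH_j\le(j+1)H_{j+1}\le(P+jx)H_j$, which proves the first claim. For $z=1,2$, the function $\log Z(z,u)-zP_t(u)$ and its $u$-derivative tend to $0$ uniformly. The other claims now follow from the expansions
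\[P_t=-\log u-\eta_t+(t+\tfrac12)u+\cdots\quad(t\ge1),\qquad P_0=-\log u+\lambda-1+(\tfrac32-\lambda)u+\cdots.\qedhere\]
\end{proof}

We will use this lemma in the following way. Suppose that the limiting ratios of two of our sequences satisfy a strict inequality for every $j$, and that their limiting slopes satisfy the opposite strict inequality. Then, far enough along the sequence of systems, the inequality between the ratios holds for all $j$ at once. Indeed, \eqref{eq.slope} handles all $j$ beyond a bound independent of the system, and convergence handles the rest. We say that the inequality \emph{transfers}.

To compare the limiting ratios, let $W=-1/P_t'$ and $\chi=W'$, and change variables to $\tau=P_t(u)$. For $j\ge1$,
\begin{equation}\label{eq.omega}
F_j^*(t,h)=\int_0^\infty\frac{\tau^j}{j!}\,\omega\,d\tau,\qquad\omega=e^{-hu}W,\qquad-\frac{d\log\omega}{d\tau}=\chi-hW.
\end{equation}

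\begin{proposition}\label{prop.model}
Let $\lambda=1$, $j\ge1$, and $h\ge0$.
\begin{enumerate}
\item[(a)] As $t\ge0$ increases, $r_j^*(t,h)$ strictly decreases and $\sigma^*(t,h)$ strictly increases.
\item[(b)] For $t\ge1$, both $r_{j-1}^*(t,h+t)-r_j^*(t,h)$ and $\sigma^*(t,h)-2\sigma^*(t,h+t)$ have the sign of $h-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The claims about $\sigma^*$ follow from its formula and the inequality $\log\frac{2t+1}{2t-1}>\frac1t$.

(a) Here $W=e^{(t+1)u}-e^{tu}$, and $\chi$ increases from $1$ to $\infty$ with $u$. With $v=(t+\frac12)u$ and $\alpha=1/(2t+1)$, we compute
\[\chi=e^v\Big(\cosh\alpha v+\frac{\sinh\alpha v}\alpha\Big),\qquad WW''=\chi^2-e^{2v},\qquad\text{so that}\qquad\tau=\int_\chi^\infty\frac{d\chi}{\chi^2-e^{2v}}.\]
The formula for $\chi$ is strictly increasing in both $\alpha$ and $v$. At a fixed value of $\chi$, it follows that $v$ increases strictly with $t$, and hence so does $\tau$. Since $\tau$ is a decreasing function of $\chi$, we conclude that at fixed $\tau$ the value of $\chi$ increases strictly with $t$.

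Now regard $W=W_t$ as a function of $\tau$. As $d\log W/d\tau=-\chi$, the quotient $W_{t+1}/W_t$ is decreasing. It tends to $(t+1)/(t+2)$ as $\tau\to0$, so it is less than $1$. Thus $\chi-hW$ increases strictly with $t$, and $\omega_{t+1}/\omega_t$ is strictly decreasing in $\tau$. This proves (a), because $(j+1)r_j^*$ is the mean of $\tau$ for the density proportional to $\tau^j\omega$.

(b) We have $e^{-tu}=-(e^u-1)P_t'$. Integrating by parts shows that $F_{j-1}^*(t,h+t)/F_j^*(t,h)$ is the mean of $h+(1-h)e^u$ for the density proportional to $e^{-hu}P_t^j$. Since $P_t$ is strictly decreasing, the mean of $e^u$ strictly decreases with $j$.
\end{proof}

\subsection{Matching every level}

\begin{theorem}\label{thm.largeq}
There is an absolute constant $\delta>0$ such that, in any $\delta$-regular system with $N\ge(1-\delta)q$, every level $k\ge1$ is matched.
\end{theorem}
\begin{proof}
We verify \eqref{eq.crit} for all prefixes and all $j\ge1$. Put $N_0=\lceil(1-\delta)q\rceil$. We first show that the following hold for all $j\ge1$ when $\delta$ is small.
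\begin{enumerate}
\item[(i)] Inequality \eqref{eq.A} holds for all integers $t\ge1$ and $h\ge\max(2,t)$.
\item[(ii)] Inequality \eqref{eq.B} holds for all integers $h\ge0$ and $s\ge t$ with $1\le t\le\max(1,h)$.
\item[(iii)] We have $r_{j-1}(1,1)<r_j(1,0)$.
\item[(iv)] If $N=N_0$, then $R_j(y)\ge r_j(1,h)$ for the empty prefix and for $y=(1)$.
\end{enumerate}
Statements (i)--(iii) do not involve the primes of degree $1$, so in proving them we may also assume $N=N_0$. Along any sequence with $\delta\to0$, Lemma \ref{lem.limit} then applies with $\lambda=1$.

By Proposition \ref{prop.h}, only finitely many pairs $(t,h)$ need attention. The sequence $F_{j-1}(t,h+t)$, indexed by $j$, has slope $2\sigma(t,h+t)$, so (i) and (iii) transfer from Proposition \ref{prop.model}(b). Statement (ii) transfers from Proposition \ref{prop.model}(a). It does so for all $s>t$ together, since the convergence is uniform and the limiting gaps are smallest at $s=t+1$. For the empty prefix we have $R_j(y)=r_j(0,0)$, and (iv) also transfers from Proposition \ref{prop.model}(a).

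For $y=(1)$ we have $G_j(y)=F_{j+1}(0,0)-F_{j+1}(1,0)$, which tends to $\sum_{a=0}^jF_{j-a}^*(1,1+a)/(a+1)!$. By Proposition \ref{prop.model}(b), $r^*_{j-a}(1,1+a)\ge r_j^*(1,1)$ for $a\le j$. The sum for $j+1$ has one more term, so the limit of $R_j(y)$ is strictly greater than $r_j^*(1,1)$. The limiting slope of $G_j(y)$ is
\[\frac12\cdot\frac{\frac12-\frac32e^{-2}}{1-e^{-1}}\ =\ 0.234\ldots\ <\ e^{-1}\ =\ \sigma^*(1,1).\]
So this inequality transfers as well, and (i)--(iv) are proved.

For prefixes with $h\ge2$, statements (i) and (ii) give \eqref{eq.crit} just as in Proposition \ref{prop.h}. For the two prefixes with $h\in\{0,1\}$, it suffices by (ii) to extend (iv) to all $N\ge N_0$. By \eqref{eq.G}, statement (iv) says that
\[\sum_{a=1}^{j+1}\nu_1(h+a)\,d_a\ \ge\ 0,\qquad d_a=F_{j+1-a}(1,h+a)-r_j(1,h)F_{j-a}(1,h+a).\]
The numbers $d_a$ do not depend on $N$, and $d_{j+1}>0$. By (i), $d_a>0$ implies $d_{a+1}>0$ when $h+a\ge2$. By (iii), $d_1<0$ when $h=0$. So the positive $d_a$ form a final segment. Replacing $N_0$ by $N$ multiplies $\nu_1(n)$ by $\binom{N+n-1}n/\binom{N_0+n-1}n$, which is nondecreasing in $n$. The sum therefore stays nonnegative.
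\end{proof}

\begin{theorem}\label{thm.main}
All but finitely many levels of the integers are matched, and level $k$ of $\F_q[x]$ is matched for all but finitely many pairs $(q,k)$. In particular, there are absolute constants $k_0$ and $q_0$ such that every primitive set $A$ in the integers or in any $\F_q[x]$ satisfies
\[\sum_{k\ge k_0}\frac{\f(A\cap\I_k)}{\f(\I_k)}\ \le\ 1,\]
and in $\F_q[x]$ with $q\ge q_0$ the sum may be taken over all $k\ge1$.
\end{theorem}
\begin{proof}
Theorem \ref{thm.largeq} covers $\F_q[x]$ for all large $q$. Theorem \ref{thm.largek} covers the integers and each of the finitely many other $q$. Now apply Lemma \ref{lem.LYM}.
\end{proof}

\section{The Erd\H{o}s and Banks-Martin Conjectures for Curves}
Consider a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$ with $N$ rational points. Its effective divisors form a system whose primes are the places. Weil's bound gives $n\pi(n)=q^n+O((g+1)q^{n/2})$, so this system is $\delta$-regular once $(g+1)/q$ is small in terms of $\delta$. Let $\lambda_0=1.955\ldots$ be the solution greater than $1$ of
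\[e^{\lambda-1}\ =\ \lambda-1+\zeta(2).\]

\begin{theorem}\label{thm.curves}
For each $\eta>0$ there is an $\e>0$ such that the following hold for every curve with $g+1\le\e q$.
\begin{enumerate}
\item[(a)] For every $k\ge1$, the supremum of $\f(A)$ over primitive $A\subset\bigcup_{j\ge k}\I_j$ equals $\sup_{j\ge k}\f(\I_j)$.
\item[(b)] Conjecture \ref{conj.BM} is true if $N\le(\frac32-\eta)q$ and false if $N\ge(\frac32+\eta)q$.
\item[(c)] Conjecture \ref{conj.E} is true if $N\le(\lambda_0-\eta)q$ and false if $N\ge(\lambda_0+\eta)q$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to prove the assertions far along any sequence of curves with $(g+1)/q\to0$ and $N/q\to\lambda\in[0,\infty]$. Suppose for the moment that $1\le\lambda<\infty$, and write $F_j^*=F_j^*(0,0)$. Integrating \eqref{eq.omega} by parts gives
\begin{equation}\label{eq.diff}
F_j^*-F_{j+1}^*\ =\ \int_0^\infty\frac{\tau^{j+1}}{(j+1)!}\,(\chi-1)\,\omega\,d\tau.
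\end{equation}
With $x=e^u-1$, we have $W=x(1+x)/(1+\lambda x)$ and
\begin{equation}\label{eq.chi}
\chi-1\ =\ \frac{x\big((3-2\lambda)+(2+\lambda-\lambda^2)x+\lambda x^2\big)}{(1+\lambda x)^2}.
\end{equation}

First let $\lambda<3/2$. If $N<q$, adjoin $q-N$ new primes of degree $1$, so that the enlarged systems have $1\le\lambda<3/2$. Then $r_j^*(0,0)<1$ by \eqref{eq.diff} and \eqref{eq.chi}, while $\sigma^*(0,0)>0$. So the inequality $r_j(0,0)<1$ transfers. By Theorem \ref{thm.largeq},
\[\f(B)\ \le\ r_j(0,0)\,\f(\partial B)\ <\ \f(\partial B)\]
for every $j\ge1$ and every nonempty $B\subset\I_{j+1}$. If $B$ lies in the original system, then so does $\partial B$. Taking $B$ to be a whole level of that system shows that its sums $\f(\I_j)$ decrease strictly. The proof of Lemma \ref{lem.LYM}, with $\f$ in place of the measures $\mu_j$, gives $\f(A)\le\f(\I_k)$ for primitive $A\subset\bigcup_{j\ge k}\I_j$. Thus (a) and both conjectures hold.

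From now on let $\lambda\ge3/2$. Theorem \ref{thm.largeq} and Lemma \ref{lem.LYM} give (a), so we only have to compare the levels. If $\lambda=\infty$, then $\f(\I_1)=N/q+O(1)$ and $\f(\I_2)\ge N^2/(4q^2)$, so both conjectures fail. If $3/2<\lambda<\infty$, then $\sigma^*(0,0)<0$, so $\f(\I_j)$ eventually increases. This completes (b).

For finite $\lambda$, Lemmas \ref{lem.slope} and \ref{lem.limit} show that $\f(\I_j)\to F_j^*$ uniformly in $j$, where
\[F_1^*=\lambda-1+\zeta(2),\qquad\lim_{j\to\infty}F_j^*=e^{\lambda-1}.\]
So Conjecture \ref{conj.E} fails if $\lambda>\lambda_0$. Finally let $3/2\le\lambda<\lambda_0$. The quadratic in \eqref{eq.chi} is increasing for $x>0$. As $\tau$ increases, $\chi-1$ therefore changes sign at most once, from positive to negative. By \eqref{eq.diff}, once the sequence $F_j^*$ stops decreasing it increases forever. Its limit is less than $F_1^*$, so $\sup_{j\ge2}F_j^*<F_1^*$. Together with (a), this proves Conjecture \ref{conj.E} in this range.
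\end{proof}

\begin{corollary}
For all large $q$, Conjecture \ref{conj.E} holds for every curve over $\F_q$ with $g\le0.47\sqrt q$. For every large odd prime power $r$, it fails for the curve $y^2=x^r+x$ over $\F_q$ with $q=r^2$, which has genus $(\sqrt q-1)/2$.
\end{corollary}
\begin{proof}
In the first case $N\le1.94q+1$ by Weil's bound. In the second, $x^r+x$ lies in $\F_r$, so it is a square in $\F_q$, and it vanishes for exactly $r$ values of $x$. Counting the point at infinity, we find $N=2q-r+1$. Now apply Theorem \ref{thm.curves}(c).
\end{proof}

\subsection{The remaining levels}
Proposition \ref{prop.crit} applies equally to the finitely many levels left out of Theorem \ref{thm.main}, but the inequalities to be checked there can be close. In the integers, $r_1(s,0)$ tends to $\log2=0.693\ldots$ as $s\to\infty$, while the values in \cite{lichtmanBM} give $\f(\I_2)/\f(\I_1)=0.699\ldots$. So one instance of \eqref{eq.crit} holds with a margin of less than one percent. We have not verified these levels, and we leave them as a conjecture.

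\begin{conjecture}
Inequality \eqref{eq.LYM} holds with $k_0=1$ in the integers and in $\F_q[x]$ for every $q$.
\end{conjecture}

\end{document}
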